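\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}
\title{\bf\Large A short proof of the exact tetrahedron theorem in the $\ell_2$-norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balogh, Clemen and Lidick\'y proved that a tetrahedron-free $3$-graph whose sum of squared codegrees is nearly maximum is close to Tur\'an's cyclic construction. Starting from this stability theorem, Bodn\'ar, Chen, Deng, Hou, Liu, Song, Yang and Zhang showed that Tur\'an's construction is the unique maximizer when the number of vertices is large. We give a short proof of their theorem from the same starting point, and every step of our deduction can be checked by hand.

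One polynomial identity replaces their three theorems on vertex-colored graphs, one of which was proved by a flag algebra computation. One double count replaces their two-phase modification procedure.
\end{abstract}

\section{Introduction}\label{SEC:intro}

A \emph{$3$-graph} $\cH$ on a vertex set $V$ is a family of $3$-subsets of $V$, called edges. The \emph{tetrahedron} $K_4^3$ consists of all four triples on four vertices, and $\cH$ is \emph{$K_4^3$-free} if no four of its vertices span four edges. For a partition $V=V_1\cup V_2\cup V_3$, let $\CC[V_1,V_2,V_3]$ be the $3$-graph whose edges are the triples meeting all three parts, together with the triples having two vertices in some $V_i$ and one in $V_{i+1}$. Indices of parts are always read modulo $3$. This $3$-graph is $K_4^3$-free. If $|V|=n$ and the partition is \emph{balanced}, meaning that the part sizes differ by at most one, then it is determined up to isomorphism and is denoted by $\CC_n$.

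Tur\'an conjectured that no $K_4^3$-free $3$-graph on $n$ vertices has more edges than $\CC_n$. The conjecture is open even asymptotically, and many other constructions attain the same bound~\cite{Kos82}. See~\cite{Kee11} for its history and~\cite{JPILY26} for a recent upper bound.

Balogh--Clemen--Lidick\'y~\cite{BCL22} found a different measure of size that singles out $\CC_n$. For a pair $e\subseteq V$, let $N_{\cH}(e)\coloneqq\{z\colon e\cup\{z\}\in\cH\}$, and let $d_{\cH}(e)\coloneqq|N_{\cH}(e)|$ be its \emph{codegree}. The \emph{$\ell_2$-norm} of $\cH$ is
\[
\norm{\cH}_2\coloneqq\sum_{e\in\binom V2}d_{\cH}(e)^2 .
\]
We have $\norm{\CC_n}_2=n^4/6+O(n^3)$. Using Razborov's flag algebras~\cite{Raz07}, they showed that this is asymptotically optimal, and they proved the following stability theorem.

\begin{theorem}[{\cite[Theorem~1.5]{BCL22}}]\label{THM:stability}
For every $\varepsilon>0$ there is $\delta>0$ such that, for all large $n$, every $K_4^3$-free $3$-graph $\cH$ on $n$ vertices with $\norm{\cH}_2\ge(1/6-\delta)n^4$ has a balanced vertex partition with $|\cH\triangle\CC[V_1,V_2,V_3]|\le\varepsilon n^3$.
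\end{theorem}

The exact statement was left as a conjecture~\cite[Conjecture~1.3]{BCL22}. It was proved by Bodn\'ar--Chen--Deng--Hou--Liu--Song--Yang--Zhang~\cite{BCD25}, and its analogue for $K_5^3$ was later proved by similar methods in~\cite{CDHLZ26}.

\begin{theorem}[{\cite[Theorem~1.2]{BCD25}}]\label{THM:main}
For all sufficiently large $n$, every $K_4^3$-free $3$-graph $\cH$ on $n$ vertices satisfies $\norm{\cH}_2\le\norm{\CC_n}_2$, with equality if and only if $\cH\cong\CC_n$.
\end{theorem}

We give a short proof of Theorem~\ref{THM:main}. As in~\cite{BCD25}, we start from Theorem~\ref{THM:stability}, whose published proof is computer-assisted and which we do not reprove. We use no other outside result. We also keep the two-step plan of~\cite{BCD25}, an instance of the stability method of Simonovits~\cite{Sim68}, but we carry out both steps differently.

The first step shows that every vertex of an extremal $3$-graph has nearly the correct link. In~\cite{BCD25}, the contribution of a vertex to the norm is split into a quadratic part and a linear part. The quadratic part is bounded by a further flag algebra computation; the authors report that their computer-free alternative needs a very long case analysis. The linear part is handled by symmetrization, an analysis of directed paths and cycles, the removal lemma, and a stability theorem for tripartite graphs. In Section~\ref{SEC:colored} we bound the whole contribution at once, by summing one degree inequality over the edges of the link. The same calculation identifies the near-extremal links.

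The second step rules out the remaining wrong triples. In~\cite{BCD25} they are corrected one pair at a time, in two phases, and the hypotheses of two modification lemmas have to be maintained along the way. In Section~\ref{SEC:main} we compare the two norms directly and complete the proof. Section~\ref{SEC:remarks} contains two remarks.

\medskip\noindent\textbf{Conventions.}
Statements with asymptotic notation concern sequences of objects indexed by $n$, where $n\to\infty$ through some infinite set of integers. Estimates involving a vertex or a pair are uniform in that vertex or pair. We put $m\coloneqq\lceil n/3\rceil$, and we identify graphs with their edge sets.

\section{A Mantel-type theorem for vertex-colored graphs}\label{SEC:colored}

In this section $V=V_1\cup V_2\cup V_3$ is a balanced partition of an $n$-set, and $\CC\coloneqq\CC[V_1,V_2,V_3]$. A triangle in a graph $G$ on $V$ is \emph{cyclic} if its vertex set is an edge of $\CC$. Let $\Lambda_i$ be the graph consisting of all pairs between $V_{i+1}$ and $V_i\cup V_{i+2}$, and all pairs inside $V_{i+2}$. For $v\in V_i$, the pairs forming an edge of $\CC$ with $v$ are exactly the pairs of $\Lambda_i$ that avoid $v$. Define
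\[
\Phi(G)\coloneqq\sum_{u\in V}d_G(u)^2+2\sum_{e\in G}d_{\CC}(e).
\]
Up to $O(n^2)$, this is the gain in norm when we add to $\CC$ a new vertex whose link is $G$. The next theorem takes the place of~\cite[Theorems~2.1--2.3]{BCD25}.

\begin{theorem}\label{THM:link}
Suppose that $G$ is a graph on $V$ with $o(n^3)$ cyclic triangles. Then $\Phi(G)\le(2/3+o(1))n^3$. If moreover $\Phi(G)\ge(2/3-o(1))n^3$, then $\min_i|G\triangle\Lambda_i|=o(n^2)$.
\end{theorem}

\subsection{A polynomial inequality}

Write $\bar x\coloneqq1-x$, and define
\begin{align*}
\phi(a,b,c)&\coloneqq(a+b+c)^2+2a+b+2c,\\
P(x,y)&\coloneqq(1+x)y^2+(3+2x)y-\bar x^3-\bar x^2-1,\\
R(a,b,c)&\coloneqq6-\phi(a,b,c)+cP(a,b)-aP(\bar c,\bar a).
\end{align*}
On $[0,1]^2$, the polynomial $P$ is nondecreasing in each variable, since each of its terms is.

\begin{lemma}\label{LEMMA:poly}
We have $R\ge0$ on $[0,1]^3$. Every zero of $R$ in this cube satisfies $c=1$ or $(a,b,c)=(1,1,0)$.
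\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:poly}]
We use the identity
\begin{equation}\label{equ:identity}
R=\bar a\bar c\,(2\bar a+2\bar a^2+c)+\bar b\bar c\,\big[2+2a+b-ac(1+b)(1+c)\big]+ab^2c^3 .
\end{equation}
To check it, substitute
\begin{align*}
P(a,b)&=(1+a)b^2+(3+2a)b-3+5a-4a^2+a^3,\\
P(\bar c,\bar a)&=6-9a+2a^2-(3-4a+a^2)c-c^2-c^3
\end{align*}
and collect powers of $b$. Both sides of~\eqref{equ:identity} become
\[
(ac-\bar c)\,b^2-(1+2a)\bar c\,b+\bar c\,\big(6-8a+8a^2-2a^3+(1-2a)c-ac^2\big).
\]
On the cube, the square bracket in~\eqref{equ:identity} is at least $2+2a+b-2a(1+b)\ge2-b\ge1$. So all three terms are nonnegative. If $R=0$ and $c<1$, then they give in turn $a=1$, $b=1$ and $c=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:link}}

A classical proof of Mantel's theorem sums the inequality $d(u)+d(v)\le n$ over all edges $uv$. We do the same with two inequalities of this kind, after combining them by means of $P$. The cyclic orientation and the splitting of each neighborhood into three parts are taken from~\cite[Section~2.1]{BCD25}.

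\begin{proof}[Proof of Theorem~\ref{THM:link}]
For $u\in V_i$, let $a_um$, $b_um$ and $c_um$ be the numbers of neighbors of $u$ in $V_{i-1}$, $V_i$ and $V_{i+1}$, respectively. Then $(a_u,b_u,c_u)\in[0,1]^3$. Write $\phi_u$ and $R_u$ for the values of $\phi$ and $R$ at this point. The codegree $d_{\CC}(e)$ is $m+O(1)$ if $e$ lies inside a part, and $2m+O(1)$ otherwise. Hence
\begin{equation}\label{equ:Phi}
\Phi(G)=\sum_{u}\Big(d_G(u)^2+\sum_{v\in N_G(u)}d_{\CC}(uv)\Big)=m^2\sum_u\phi_u+O(n^2).
\end{equation}

Call $(u,v)$ an \emph{arc} if $uv\in G$, $u\in V_i$ and $v\in V_{i+1}$ for some $i$. Let $t_{uv}$ be the number of cyclic triangles containing this arc. Every common neighbor of $u$ and $v$ in $V_{i-1}$ or in $V_i$ gives such a triangle, so
\[
a_u\le\bar c_v+t_{uv}/m\qquad\text{and}\qquad b_u\le\bar a_v+t_{uv}/m .
\]
Since $P$ is nondecreasing and Lipschitz on $[0,1]^2$, it follows that
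\[
P(a_u,b_u)\le P(\bar c_v,\bar a_v)+O(t_{uv}/m).
\]
Sum this over all arcs and divide by $m$. Each vertex $u$ is the tail of $c_um$ arcs and the head of $a_um$ arcs, and $\sum t_{uv}=o(n^3)$. We obtain
\[
\sum_uc_uP(a_u,b_u)\le\sum_ua_uP(\bar c_u,\bar a_u)+o(n),
\]
that is, $\sum_u(\phi_u+R_u)\le6n+o(n)$. By~\eqref{equ:Phi},
\begin{equation}\label{equ:slack}
\Phi(G)+m^2\sum_uR_u\le\Big(\frac23+o(1)\Big)n^3 .
\end{equation}
As $R_u\ge0$, this proves the first assertion.

Now suppose that $\Phi(G)\ge(2/3-o(1))n^3$. By~\eqref{equ:slack} and Markov's inequality, all but $o(n)$ vertices have $R_u=o(1)$. By Lemma~\ref{LEMMA:poly} and compactness of the cube, these vertices split into two sets $S$ and $T$ such that
\[
c_u=1-o(1)\ \text{ for }u\in S,\qquad (a_u,b_u,c_u)=(1,1,0)+o(1)\ \text{ for }u\in T.
\]
Put $T_i\coloneqq T\cap V_i$. A vertex of $T_i$ has $o(n)$ neighbors in $V_{i+1}$, while a vertex of $T_{i+1}$ has $o(n)$ non-neighbors in $V_i$. Thus $|T_i||T_{i+1}|=o(n^2)$ for every $i$. Rotate the indices so that $T_3$ is largest. Then $|T_1|+|T_2|=o(n)$, so all but $o(n)$ vertices of $V_1\cup V_2$ lie in $S$. Hence only $o(n^2)$ pairs between $V_2$ and $V_1\cup V_3$ are absent from $G$.

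An edge of $G\setminus\Lambda_1$ lies inside $V_1$, between $V_1$ and $V_3$, or inside $V_2$. Add to it any vertex of $V_2$ in the first two cases, and any vertex of $V_3$ in the last. The result is an edge of $\CC$ whose other two pairs join $V_2$ to $V_1\cup V_3$. It is either a cyclic triangle of $G$ or contains one of the $o(n^2)$ absent pairs. Therefore $\lfloor n/3\rfloor\,|G\setminus\Lambda_1|=o(n^3)$, and so $|G\setminus\Lambda_1|=o(n^2)$.

In particular, $G$ has $o(n^2)$ edges between $V_3$ and $V_1$. So all but $o(n)$ vertices of $V_3$ lie in $T$, and only $o(n^2)$ pairs inside $V_3$ are absent from $G$. Altogether, $|G\triangle\Lambda_1|=o(n^2)$.
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}

\subsection{Preliminaries}

The \emph{link} $L_{\cH}(v)$ of a vertex $v$ in a $3$-graph $\cH$ on $V$ is the graph on $V$ formed by the pairs $e$ with $e\cup\{v\}\in\cH$. Its size is the \emph{degree} $d_{\cH}(v)$. We write $\Delta(\cdot)$ for the maximum vertex degree of a graph or a $3$-graph. In $\CC=\CC[V_1,V_2,V_3]$ we have
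\begin{equation}\label{equ:nbhd}
N_{\CC}(xy)=
\begin{cases}
V_{i+1}&\text{if }x,y\in V_i,\\
(V_i\setminus\{x\})\cup V_{i+2}&\text{if }x\in V_i\text{ and }y\in V_{i+1}.
\end{cases}
\end{equation}

A partition is \emph{nearly balanced} if every part has size $n/3+o(n)$. We need to compare $\CC_n$ only with such partitions, so a Taylor expansion can replace the case analysis behind~\cite[Fact~3.1]{BCD25}.

\begin{fact}\label{FACT:balanced}
If $V_1\cup V_2\cup V_3$ is nearly balanced and $n$ is large, then $\norm{\CC[V_1,V_2,V_3]}_2\le\norm{\CC_n}_2$, with equality only if the partition is balanced.
\end{fact}

\begin{proof}[Proof of Fact~\ref{FACT:balanced}]
Write $n_i\coloneqq|V_i|=n/3+t_i$, so that $\sum_it_i=0$. By~\eqref{equ:nbhd}, the norm equals
\[
F(n_1,n_2,n_3)\coloneqq\sum_i\Big(\tbinom{n_i}2n_{i+1}^2+n_in_{i+1}(n_i+n_{i+2}-1)^2\Big).
\]
The quartic part of $F$ is $\sum_i\big(\frac12n_i^2n_{i+1}^2+n_i^3n_{i+1}+3n_i^2n_{i+1}n_{i+2}\big)$. At $p\coloneqq(n/3,n/3,n/3)$, the second partial derivatives are therefore $F_{11}=14(n/3)^2+O(n)$ and $F_{12}=20(n/3)^2+O(n)$. Expand $F$ at $p$. By cyclic symmetry and $\sum_it_i=0$, the linear term vanishes and the quadratic term is $\frac12(F_{11}-F_{12})\sum_it_i^2$. The remainder is $O(n\max_i|t_i|^3)$. Since $t_i=o(n)$,
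\[
F(n_1,n_2,n_3)=F(p)-\Big(\frac13+o(1)\Big)n^2\sum_it_i^2 .
\]
The last sum is at most $2/3$ for a balanced partition. For any other partition it is at least $\max_{i,j}(t_i-t_j)^2/2\ge2$.
\end{proof}

\subsection{The key lemma}

The next lemma replaces the modification procedure of~\cite{BCD25}. The two ways in which its proof uses $K_4^3$-freeness come from~\cite[Claims~3.11--3.14]{BCD25}, and its two cases correspond to~\cite[Lemmas~3.6 and~3.7]{BCD25}. The difference is that identity~\eqref{equ:difference} lets us treat all pairs simultaneously, with no intermediate $3$-graphs.

\begin{lemma}\label{LEMMA:local}
Let $V=V_1\cup V_2\cup V_3$ be nearly balanced, and let $\CC\coloneqq\CC[V_1,V_2,V_3]$. Suppose that $\cH$ is a $K_4^3$-free $3$-graph on $V$ with $\Delta(\cH\triangle\CC)=o(n^2)$. Then $\norm{\cH}_2\le\norm{\CC}_2$ for large $n$, with equality only if $\cH=\CC$.
\end{lemma}

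\begin{proof}[Proof of Lemma~\ref{LEMMA:local}]
Let $\cM\coloneqq\CC\setminus\cH$, and let $J$ be the graph of pairs $e$ with $d_{\cM}(e)\ge m/4$. For every vertex $x$ we have $\sum_yd_{\cM}(xy)=2d_{\cM}(x)=o(n^2)$, so $\Delta(J)=o(n)$.

Every triple $E\in\cH\setminus\CC$ contains a pair of $J$. Indeed, $E$ has two vertices in some $V_i$ and its third vertex in $V_{i-1}\cup V_i$. Each $w\in V_{i+1}$ forms an edge of $\CC$ with each of the three pairs in $E$. One of these three edges lies in $\cM$, because $\cH$ is $K_4^3$-free. So some pair $e\subseteq E$ has $d_{\cM}(e)\ge|V_{i+1}|/3\ge m/4$.

For a triple $E$, put
\[
\sigma(E)\coloneqq\mathbf 1_{\cH}(E)-\mathbf 1_{\CC}(E)\qquad\text{and}\qquad W(E)\coloneqq\sum_{e\in\binom E2}\big(d_{\cH}(e)+d_{\CC}(e)\big).
\]
Then $0<W(E)\le6n$. Since $d_{\cH}(e)-d_{\CC}(e)=\sum_{E\supseteq e}\sigma(E)$, factoring each difference of squares gives
\begin{equation}\label{equ:difference}
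\norm{\cH}_2-\norm{\CC}_2=\sum_E\sigma(E)W(E).
\end{equation}
If $J$ is empty, then $\cH\subseteq\CC$ and the lemma follows. Assume that $J$ is nonempty, and put $g(e)\coloneqq\sum_{E\supseteq e}\sigma(E)W(E)$. Triples containing no pair of $J$ have $\sigma(E)\le0$, and at most $2\Delta(J)|J|=o(n)|J|$ triples contain more than one pair of $J$. Therefore
\[
\norm{\cH}_2-\norm{\CC}_2\le\sum_{e\in J}g(e)+o(n^2)|J|.
\]
It suffices to show that $g(e)\le-m^2$ for every $e\in J$, since the right side is then negative.

Fix $e=xy\in J$. We have $\sum_z|d_{\cH}(xz)-d_{\CC}(xz)|\le2\Delta(\cH\triangle\CC)=o(n^2)$, and likewise for $y$. Hence
\begin{equation}\label{equ:g}
g(e)=d_{\cH}(e)^2-d_{\CC}(e)^2+2\sum_{z\notin e}\sigma(xyz)\big(d_{\CC}(xz)+d_{\CC}(yz)\big)+o(n^2).
\end{equation}
Let $r_j\coloneqq|N_{\cH}(e)\cap V_j|/m$, so that $r_j\le1+o(1)$. For distinct $z,w\in N_{\cH}(e)$, the triples $xzw$ and $yzw$ cannot both lie in $\cH$. Thus
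\begin{equation}\label{equ:sparse}
N_{\cH}(e)\text{ contains at most }d_{\cM}(x)+d_{\cM}(y)=o(n^2)\text{ pairs of }L_{\CC}(x)\cap L_{\CC}(y).
\end{equation}
By cyclic symmetry there are two cases.

\medskip\noindent\textbf{Case 1:} $x,y\in V_1$.
The common link in~\eqref{equ:sparse} contains all pairs inside $V_3$ and all pairs between $V_1\setminus e$ and $V_2$. So $r_3=o(1)$ and $\min\{r_1,r_2\}=o(1)$. In particular, $d_{\cH}(e)\le m+o(n)=d_{\CC}(e)+o(n)$. Also $r_2\le3/4+o(1)$, because $e\in J$. By~\eqref{equ:nbhd} and~\eqref{equ:g},
\[
g(e)/m^2\le4r_1+8(r_2-1)+8r_3+o(1)\le\max\{4,6\}-8+o(1)=-2+o(1).
\]

\noindent\textbf{Case 2:} $x\in V_1$ and $y\in V_2$.
The common link contains all pairs between $V_2\setminus\{y\}$ and $V_3$, so $\min\{r_2,r_3\}=o(1)$. In particular, $d_{\cH}(e)\le2m+o(n)=d_{\CC}(e)+o(n)$. Also $r_1+r_3\le7/4+o(1)$, because $e\in J$. By~\eqref{equ:nbhd} and~\eqref{equ:g},
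\[
g(e)/m^2\le6(r_1-1)+6r_2+8(r_3-1)+o(1).
\]
If $r_3\le r_2$, then $r_3=o(1)$ and the right side is at most $6-8+o(1)$. Otherwise $r_2=o(1)$, and it is at most $6(r_1+r_3-2)+o(1)\le-3/2+o(1)$.

\medskip
In both cases $g(e)\le-m^2$ for large $n$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:main}}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
If the theorem is false, then for infinitely many $n$ there is a $3$-graph $\cH\not\cong\CC_n$ that has maximum norm among the $K_4^3$-free $3$-graphs on an $n$-set $V$. We have $\norm{\cH}_2\ge\norm{\CC_n}_2=n^4/6+O(n^3)$. By Theorem~\ref{THM:stability}, there is a balanced partition $V=V_1\cup V_2\cup V_3$ such that $\CC\coloneqq\CC[V_1,V_2,V_3]$ satisfies $|\cH\triangle\CC|=o(n^3)$. Define $\Phi$ and $\Lambda_i$ with respect to this partition.

We begin with the standard duplication argument, which goes back to Zykov~\cite{Zyk49}; compare~\cite[Lemma~3.4]{BCD25}.

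\begin{claim}\label{CLAIM:degree}
Every vertex $v$ satisfies $\Phi(L_{\cH}(v))\ge(2/3-o(1))n^3$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:degree}]
The norm $\norm{\cH}_2$ counts the configurations $(e,z,w)$ in which $e$ is a pair and $z,w\in N_{\cH}(e)$, possibly with $z=w$. Let $s(v)$ be the number of configurations involving $v$. All but $O(n^3)$ configurations involve four vertices, so some vertex $u$ has $s(u)\ge2n^3/3-O(n^2)$.

Given $v\ne u$, delete $v$ and then add a new vertex with the same link as $u$. No edge contains both $u$ and its copy, so the new $3$-graph is $K_4^3$-free. Only $O(n^2)$ configurations of $\cH$ involve both $u$ and $v$, so the new norm is at least $\norm{\cH}_2-s(v)+s(u)-O(n^2)$. By maximality, $s(v)\ge2n^3/3-O(n^2)$ for every vertex $v$.

Finally, a configuration involving $v$ has $v\in e$, $v=z$ or $v=w$. Hence
\[
s(v)\le\sum_{y\ne v}d_{\cH}(vy)^2+2\sum_{e\in L_{\cH}(v)}d_{\cH}(e)\le\Phi(L_{\cH}(v))+6|\cH\setminus\CC|,
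\]
and the last term is $o(n^3)$.
\end{proof}

As $\cH$ is $K_4^3$-free, the vertex set of a cyclic triangle in $L_{\cH}(v)$ belongs to $\CC\setminus\cH$. So every link has $o(n^3)$ cyclic triangles. For each vertex $v$, choose an index $i(v)$ minimizing $|L_{\cH}(v)\triangle\Lambda_{i(v)}|$. By Claim~\ref{CLAIM:degree}, we may apply Theorem~\ref{THM:link} to the link for which this minimum is largest. This gives
\begin{equation}\label{equ:links}
\max_{v\in V}|L_{\cH}(v)\triangle\Lambda_{i(v)}|=o(n^2).
\end{equation}

Put $U_j\coloneqq\{v\colon i(v)=j\}$ and $\CC'\coloneqq\CC[U_1,U_2,U_3]$, and call $v$ \emph{moved} if $v\notin V_{i(v)}$. Any two of $\Lambda_1,\Lambda_2,\Lambda_3$ differ in $\Omega(n^2)$ pairs. So by~\eqref{equ:links}, every moved vertex has degree $\Omega(n^2)$ in $\cH\triangle\CC$. Thus only $o(n)$ vertices are moved, and $U_1\cup U_2\cup U_3$ is nearly balanced. The link $L_{\CC'}(v)$ differs from $\Lambda_{i(v)}$ only in pairs containing $v$ or a moved vertex. Together with~\eqref{equ:links}, this shows that $\Delta(\cH\triangle\CC')=o(n^2)$.

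For large $n$, Lemma~\ref{LEMMA:local} and Fact~\ref{FACT:balanced} now give
\[
\norm{\CC_n}_2\le\norm{\cH}_2\le\norm{\CC'}_2\le\norm{\CC_n}_2 .
\]
Equality holds throughout, so $\cH=\CC'$ and $U_1\cup U_2\cup U_3$ is balanced. This contradicts $\cH\not\cong\CC_n$.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

The polynomial $P$ can be read as a discharging rule. In $\Lambda_1$, the vertices of $V_1,V_2,V_3$ have $(a,b,c)$ asymptotically equal to $(0,0,1)$, $(1,0,1)$, $(1,1,0)$, and $\phi$ takes the values $3$, $8$, $7$ at these points. The choices $P(0,0)=-3$ and $P(1,0)=-1$ move charge along the arcs so that all three values become $6$. We found $P$ by extending these values so that $R$ vanishes on the whole face $c=1$, and then adding the term $xy^2$ to make $R$ nonnegative on the cube.

The proof also shows that, for any fixed real $\beta$ and large $n$, the $3$-graph $\CC_n$ is the unique $K_4^3$-free maximizer of $\norm{\cH}_2+\beta|\cH|$, which is equivalent to~\cite[Theorem~4.1]{BCD25}. A maximizer still has norm at least $n^4/6-O(n^3)$, and the duplication in Claim~\ref{CLAIM:degree} changes the extra term by $O(n^2)$. In Lemma~\ref{LEMMA:local}, one replaces $W(E)$ by $W(E)+\beta$. This is still positive for large $n$, and $g(e)$ changes by $O(n)$. In Fact~\ref{FACT:balanced}, the polynomial $F$ keeps its cyclic symmetry and its quartic part.

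\end{document}
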